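# Optimal Streaming Sketches for Sparse Matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

Frequent Directions sketches a stream of $d$-dimensional rows with $O(dk/\varepsilon)$ words for rank-$k$ approximation and $O(dk+d/\varepsilon)$ words for covariance approximation. Both bounds are optimal for dense rows, and the variants built for sparse input improve only the running time. This paper determines, up to logarithmic factors, the memory that each guarantee requires when rows have at most $s\ge2$ nonzeros. For rank-$k$ approximation it is
$$\min\{d^2,\ \ sk/\varepsilon+s^{2/3}(k/\varepsilon)^{4/3},\ \ sk/\varepsilon^2\},$$
and it is attained in input-sparsity time. For covariance approximation it is
$$\min\{d^2,\ \ dk+\sqrt{sd}/\varepsilon\}.$$
Both algorithms keep a sample of rows and repair its error with a small linear sketch. The lower bounds hold for all randomized one-pass algorithms. We also prove that, unlike for dense rows, no deterministic algorithm attains the optimal memory for rank-one approximation.

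## 1 Introduction

Many large data sets are tables that are almost entirely empty. A document uses a small part of the vocabulary, a customer touches a few items of a catalog, and an edge of a graph names two vertices. When the rows of such a matrix $A$ arrive in a stream, we would like a summary from which its principal directions and covariance can be recovered. The cost of that summary should reflect the sparsity of the rows.

Frequent Directions [13, 9] is the standard summary for dense rows. It maintains $\ell$ dense vectors, so its time and memory both scale with the dimension $d$. Liberty asked whether it could keep actual rows of $A$ instead. Ghashami and Phillips [10] showed that its shrinking step cannot be adapted to do so. Ghashami, Liberty and Phillips [8] then made the running time proportional to the number of nonzeros, and Huang [11] improved that time further. These faster algorithms still use $d\ell$ words, because the matching lower bounds [21, 9] use dense rows.

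This paper settles how much memory sparsity can save. The answer differs for the two guarantees of Frequent Directions. For low-rank approximation, the dimension disappears from the bound and an exponent $4/3$ appears. For covariance approximation, the term $d/\varepsilon$ shrinks by the square root of the density $s/d$.

The exponent has a simple source. Let $\ell=k/\varepsilon$, and suppose that about $r$ eigenvalues compete for the last of the top $k$ places. A sample of $\ell^2/r$ rows resolves the competition and costs $s\ell^2/r$ words. Alternatively, a sample that is too coarse to resolve it can locate the competing directions, and an $r\times r$ sketch can correct the sample on them. The two costs meet at $r=(s\ell^2)^{1/3}$.

### 1.1 Linear Algebra Notations

The rows $a_1,\dots,a_n$ of $A\in\mathbb Z^{n\times d}$ are nonzero, are written as column vectors, and have at most $s$ nonzero entries each. The stream is fixed independently of the algorithm's coins. The algorithm knows a bound $U\ge\max\{\|A\|_F^2,d,1/\varepsilon\}$. A word has $O(\log U)$ bits, and $\tilde O$ hides powers of $\log U$. Time counts arithmetic operations on reals.

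We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms, and
$$\|M\|_{(j)}=\left(\|M\|^2+\|M\|_F^2/j\right)^{1/2},\qquad \operatorname{sym}(M)=(M+M^T)/2 .$$
Projections are orthogonal, and $\bar P=I-P$. Let $X=A^TA$ have eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, with $\lambda_i=0$ for $i>d$. We abbreviate $X+\gamma I$ as $X_\gamma$, and likewise for the matrices $\tilde X$ and $Y$ below.

Fix $1\le k<d$ and $0<\varepsilon<1$. Let $A_k$ be a best rank-$k$ approximation of $A$, and put
$$\tau=\max\{\|A-A_k\|_F^2,\ 1/U\}.$$
The floor $1/U$ has no effect when $\operatorname{rank}(A)\ge2k$. Indeed, the product of the nonzero eigenvalues of $X$ is a positive integer, which then forces $\lambda_{k+1}\ge1/U$ [4]. We study two tasks.

- **(P)** Output a rank-$k$ projection $\Pi$ with $\|A-A\Pi\|_F^2\le\|A-A_k\|_F^2+\varepsilon\tau$.
- **(C)** Output a matrix $B$ with $\|A^TA-B^TB\|\le\varepsilon\tau$.

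Memory means the memory used during the pass. An explicit output can be larger than the sketch, so the final extraction may use additional workspace. Its time is always counted.

## 2 Matrix Sketching Prior Art

**Row selection techniques.** Sampling $\tilde O(k/\varepsilon^2)$ rows by ridge leverage scores solves (P) [5], and the sampling can be done online [6, 3]. On sparse rows this takes $\tilde O(sk/\varepsilon^2)$ words. Recent work reduces the logarithmic factors in streaming sketches of this kind [20]. A sample of $\tilde O(k/\varepsilon)$ rows already spans a good subspace [5], but it does not tell us which subspace to choose.

**Random projection techniques.** Linear sketches [4, 17] solve (P) with memory that grows with $d$. Closest to our result for (P) is the work of Boutsidis, Woodruff and Zhong [2]. They give a multi-round distributed protocol for sparse data with $O(sk/\varepsilon+k^2/\varepsilon^4)$ words per server. They also prove an $\Omega(sk/\varepsilon)$ bound for protocols that must output actual data points. Combining their sketches with streaming row selection gives $\tilde O(sk/\varepsilon)+\operatorname{poly}(k/\varepsilon)$ words in one pass, and we regard that bound as known.

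**Iterative sketching techniques.** Frequent Directions solves (P) in $O(dk/\varepsilon)$ words and (C) in $O(dk+d/\varepsilon)$ words [13, 10, 9]. With $\ell$ sketch rows, its sparse variant [8] takes $\tilde O(\operatorname{nnz}(A)\ell+n\ell^2)$ time. Huang [11] combines it with sampling to reduce the leading time for (C) to $\operatorname{nnz}(A)k$. He also shows that further improvement would speed up matrix multiplication.

Kamath, Price and Woodruff [12] state a deterministic $\Omega(\sqrt d)$ lower bound for rows with one nonzero. We do not use it and cannot reconcile it with (P). For such rows $X$ is diagonal, and $O(k/\varepsilon)$ Misra–Gries counters suffice [10].

### 2.1 Main Results

Define
$$M_P=\min\{d^2,\ sk/\varepsilon+s^{2/3}(k/\varepsilon)^{4/3},\ sk/\varepsilon^2\},\qquad M_C=\min\{d^2,\ dk+\sqrt{sd}/\varepsilon\}.$$
Theorem 4.1 solves (P) in $\tilde O(M_P)$ words and (C) in $\tilde O(M_C)$ words. The leading running times are $\tilde O(\operatorname{nnz}(A))$ and $\tilde O(\operatorname{nnz}(A)k)$ respectively. Theorem 5.1 shows that $\Omega(M_P)$ and $\Omega(M_C)$ bits are necessary for all $2\le s\le d$, $d\ge8k$ and sufficiently small $\varepsilon$. The table gives three cases, with $d$ large and logarithms omitted.

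| Task | Earlier memory | Optimal memory |
|---|---|---|
| (P), $s\ge k/\varepsilon$ | $sk/\varepsilon^2$, or $sk/\varepsilon+\operatorname{poly}(k/\varepsilon)$ | $sk/\varepsilon$ |
| (P), $s=2$, $k=1$ | $\varepsilon^{-2}$ | $\varepsilon^{-4/3}$ |
| (C) | $dk+d/\varepsilon$ | $dk+\sqrt{sd}/\varepsilon$ |

The first line gives the memory that a sparse version of Frequent Directions was hoped to have, namely that of $k/\varepsilon$ input rows. Theorem 5.2 shows that for $k=1$ every deterministic algorithm needs $\Omega(s/\varepsilon^{4/3})$ bits in this regime. So the obstruction that [10] found for one shrinking rule reflects a limit on all deterministic algorithms.

## 3 Preliminaries

This section collects the tools we need, with proofs of the versions we use. Throughout, $c$ is a small absolute constant fixed in Section 4.3, and $C$ is sufficiently large in terms of $c$.

### 3.1 Ridge Leverage Sampling

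**Fact 3.1** (matrix Freedman inequality [16]). *Let $u_1,\dots,u_n\in\mathbb R^d$ be fixed, with $\sum u_iu_i^T\preceq I$. Given the past, let $\xi_i\in\{0,1\}$ have mean $p_i\ge\min\{1,\|u_i\|^2/\rho\}$. For $0<y\le1$, with probability at least $1-2d\exp(-3y^2/(8\rho))$, all partial sums of $\sum_i(\xi_i/p_i-1)u_iu_i^T$ have norm at most $y$.*

Here the increments and the predictable variation both have norm at most $\rho$. The fact also applies to a stopped process, by setting $p_i=1$ after the stopping time.

Let $[y]$ denote $\min\{1,y\}$ rounded up to a power of two. Algorithm 1 is the online sampler of Cohen, Musco and Pachocki [6], with restarts to find the right regularization.

> **Algorithm 1: OnlineScores**
>
> Start with $\mu=1/(kU)$ and $S=0$. Store $S$ as a list of weighted rows. For each $a_i$:
> 1. Compute $e_i\in[x_i,2x_i]$, where $x_i=a_i^T(S+\mu I)^{-1}a_i$. Report $\sigma_i=\min\{1,2e_i\}$.
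> 2. With probability $p_i=[C\sigma_i\log U]$, add $a_ia_i^T/p_i$ to $S$.
> 3. If the scores of the current phase sum to more than $Ck\log U$, start a new phase by doubling $\mu$ and resetting $S=0$.

**Lemma 3.1.** *With probability at least $0.98$, every score satisfies $\sigma_i\ge a_i^TX_{\tau/k}^{-1}a_i$, the scores sum to $\tilde O(k)$, and Algorithm 1 uses $\tilde O(sk)$ words and $\tilde O(\operatorname{nnz}(A)+sk^3)$ time.*

*Proof.* We first implement step 1. Let $J$ be the set of coordinates touched by $S$. Let $N$ stack the reweighted rows of $S$ on top of $\sqrt\mu I_J$. Then
$$x_i=\|N(N^TN)^{-1}a_{i,J}\|^2+\|a_{i,J^c}\|^2/\mu .$$
Whenever $S$ or $\mu$ changes, draw a fresh Johnson–Lindenstrauss sign matrix $\Gamma$ with $O(\log U)$ rows [1], and store $\Gamma N(N^TN)^{-1}$. This gives $x_i$ within a factor $1\pm1/3$ in $\tilde O(\operatorname{nnz}(a_i))$ time, and we multiply the estimate by $3/2$. Since $n\le U$, all estimates are correct with probability $0.999$. In the analysis below, stop at the first incorrect estimate.

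Condition on the start of a phase and put $u_i=X_\mu^{-1/2}a_i$. As long as $S+\mu I\preceq2X_\mu$, we have $\|u_i\|^2\le\min\{1,2x_i\}\le\sigma_i$. Apply Fact 3.1 with $y=1$ and $\rho=1/(C\log U)$, stopped when this matrix inequality first fails. It gives $S\preceq X+X_\mu$, so the inequality never fails. By a union bound, with probability $0.999$ we have $\sigma_i\ge a_i^TX_\mu^{-1}a_i$ in every phase.

Now consider the phase with $\tau/(2k)<\mu\le\tau/k$. Row $i$ raises $\log\det(I+S/\mu)$ by $p_i\log(1+x_i/p_i)$ in expectation. This is at least $\sigma_i/5$, because $p_i\ge\sigma_i$ and $x_i\ge\sigma_i/4$. The final $S$ of the phase has $\mathbb ES\preceq X$. By concavity, the expected sum of scores in the phase is at most
$$5\log\det(I+X/\mu)\le5k\log(1+U/\mu)+10k=O(k\log U).$$
So with probability $0.99$ this phase never ends. Then $\mu\le\tau/k$ throughout and there are $O(\log U)$ phases, which proves both claims about the scores.

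These phases store $\tilde O(k)$ rows in expectation, hence with probability $0.999$. Each update of $\Gamma N(N^TN)^{-1}$ solves $O(\log U)$ linear systems. The matrix $N^TN$ has $\tilde O(k)$ distinct eigenvalues, so conjugate gradients solves each system in $\tilde O(sk^2)$ time and $\tilde O(sk)$ space. There are $\tilde O(k)$ updates. ∎

Fix scores as in Lemma 3.1. Define $\operatorname{Sample}(m)=\sum_i\xi_ia_ia_i^T/p_i$, where the $\xi_i$ are fresh independent coins with means $p_i=[C(m/k)\sigma_i\log U]$. For $m\ge k$ it contains $\tilde O(m)$ rows with probability $0.999$.

**Lemma 3.2.** *Fix $\gamma\in[\tau/m,\,2\tau/k]$ and let $W=X_\gamma^{-1/2}$. With probability $0.999$, for all $j\ge\tau/\gamma$,*
$$\|W(X-\operatorname{Sample}(m))W\|_{(j)}\le c\sqrt{\tau/(\gamma m)} .$$

*Proof.* Put $u_i=Wa_i$. Since $X_\gamma^{-1}\preceq\frac{2\tau}{k\gamma}X_{\tau/k}^{-1}$, Fact 3.1 applies with $\rho=2\tau/(C\gamma m\log U)$. It bounds the spectral norm by half of the claimed value. The expected squared Frobenius norm is
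$$\sum_i(1/p_i-1)\|u_i\|^4\le\rho\operatorname{tr}(XX_\gamma^{-1})\le\rho(k+\tau/\gamma)\le3\rho\tau/\gamma .$$
Markov's inequality completes the proof. ∎

### 3.2 Sign Sketches

**Fact 3.2** ([18, Theorem 4.6.1]). *Let $G$ be a $t\times j$ matrix with independent isotropic rows of bounded sub-Gaussian norm. With probability at least $1-2e^{-y^2}$, we have $\|G^TG/t-I\|=O(\eta+\eta^2)$, where $\eta=(\sqrt j+y)/\sqrt t$.*

A *sketch of width $b$* is a $d\times t$ matrix $T$, with $t=\lceil Cb\log U\rceil$, whose entries are $O(\log U)$-wise independent uniform signs scaled by $t^{-1/2}$. It is stored as a seed of $O(\log U)$ words. If $1\le j\le b$ and $V$ is fixed with at most $2j$ orthonormal columns, then
$$\|V^TTT^TV-I\|\le\tfrac12\sqrt{j/b}\tag{1}$$
except with probability $10^{-4}/U$. To see this, take an even $p=\Theta(\log U)$. The trace of $(V^TTT^TV-I)^p$ has degree $2p$ in the signs, so its expectation is the same as under full independence. By Fact 3.2 that expectation is at most $d\cdot O(\sqrt{(j+p)/t})^p$. Now apply Markov's inequality.

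Let $Q$ have $q$ orthonormal columns, and let $P_\perp=I-QQ^T$. For a sketch $T_i$, define
$$L_i=T_i^TQ(Q^TT_iT_i^TQ)^{-1},\qquad Z_i=T_iL_i-Q .$$
Thus $T_iL_i$ is a substitute for $Q$ in the range of $T_i$, as in the reconstructions of [4, 17]. The next lemma bounds its error $Z_i$, using the splitting argument of [7].

**Lemma 3.3.** *Let $T_1,T_2$ be independent sketches of width $b$, and let $\max\{1,q\}\le j\le b$. For a fixed matrix $M$, each of the following holds with probability $0.999$:*
$$\|MZ_i\|\le\sqrt{j/b}\,\|MP_\perp\|_{(j)},\qquad\|Z_1^TMZ_2\|\le2(j/b)\,\|P_\perp MP_\perp\|_{(j)} .$$

*Proof.* Since $Q^TT_iL_i=I$, we have $Z_i=P_\perp T_iT_i^TQ(Q^TT_iT_i^TQ)^{-1}$. By (1), the inverse has norm at most 2.

Split the right singular vectors of $MP_\perp$ with nonzero singular value into consecutive groups $V_1,V_2,\dots$ of size $j$ (the last may be smaller). Let $y_h$ be the largest singular value in group $h$. Then $\sum_hy_h^2\le\|MP_\perp\|_{(j)}^2$. Applying (1) to each $[V_h,Q]$ gives $\|V_h^TT_iT_i^TQ\|\le\frac12\sqrt{j/b}$. Hence
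$$\|MP_\perp T_iT_i^TQ\|^2\le\frac{j}{4b}\sum_hy_h^2,$$
which proves the first bound.

For the second, apply the first bound to $P_\perp M$ and $T_2$. Then condition on $T_2$ and apply it to $M'=Z_2^TM^TP_\perp$ and $T_1$. Since $M'$ has rank at most $j$, we have $\|M'\|_{(j)}\le\sqrt2\|M'\|$. ∎

### 3.3 Curvature of the Objective

The following identity underlies the curvature lemma of Vu and Lei [19].

**Fact 3.3.** *Let $\Pi$ project onto the top $k$ eigenvectors of a symmetric $Y$, and let $\lambda_{k+1}(Y)\le\theta\le\lambda_k(Y)$. For any rank-$k$ projection $\Pi'$, the difference $F=\Pi'-\Pi$ satisfies*
$$\Pi F\Pi=-\Pi F^2\Pi,\qquad\bar\Pi F\bar\Pi=\bar\Pi F^2\bar\Pi,\qquad-\operatorname{tr}(FY)=\operatorname{tr}(|Y-\theta I|F^2).$$

The first two identities follow by expanding $F^2$. They imply the third because $\operatorname{tr}F=0$.

## 4 The Corrected Sample

The algorithm draws two samples. It stores a coarse sample $\tilde X$ and passes a finer sample $X'$ through linear sketches. At the end, the top eigenvectors of $\tilde X$ tell us where its error matters, and the sketches measure the error there. Treating the top subspace separately from a sampled remainder is an idea also used in [11, 14].

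The parameters are as follows.

- For (P), let $\ell=\lceil k/\varepsilon\rceil$ and $r=\min\{\ell,\max\{k,\lceil(s\ell^2)^{1/3}\rceil\}\}$.
- For (C), let $\ell=k+\lceil1/\varepsilon\rceil$ and $r=\max\{k,\lceil\ell\sqrt{s/d}\rceil\}$.

If $d^2$ is the minimum in $M_P$ or $M_C$, set $r=k$ instead and store $\tilde X$ as a dense array. In all cases put $m=\ell^2/r$ and $m'=\ell^2/k$, so that $k\le r\le\ell\le m\le m'$.

> **Algorithm 2: CorrectedSample**
> 1. Run OnlineScores, and use its scores to draw $\tilde X=\operatorname{Sample}(m)$ and $X'=\operatorname{Sample}(m')$.
> 2. Store the weighted rows of $\tilde X$. Do not store those of $X'$.
> 3. For (P), if $r>k$, maintain $T_1^TX'T_2$, with sketches of width $4r$.
> 4. For (C), maintain $(X-X')T_1$ and $(X-X')T_2$, with sketches of width $2k$. Also maintain $X'T_3$ and $X'T_4$, with sketches of width $2r$.

All sketches are independent. Write $\tilde\lambda_i$ for the eigenvalues of $\tilde X$.

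> **Algorithm 3: ExtractProjection**
> 1. If $r=k$, set $Y=\tilde X$ and go to step 4.
> 2. Let $q=\min\{4r,\ \#\{i:\tilde\lambda_i>\tilde\lambda_{k+1}/2\}\}$. Let $Q$ hold the top $q$ eigenvectors of $\tilde X$.
> 3. With $\Delta=X'-\tilde X$, set $Y=\tilde X+Q\operatorname{sym}(L_1^TT_1^T\Delta T_2L_2)Q^T$.
> 4. Return the projection onto the top $k$ eigenvectors of $Y$.

> **Algorithm 4: ExtractCovariance**
> 1. For $(\Delta,h,i,i')=(X-X',k,1,2)$ and $(X'-\tilde X,r,3,4)$, let $Q$ hold the top $\min\{2h,d\}$ eigenvectors of $\tilde X$, and compute
> $$\hat\Delta=QL_i^T(\Delta T_i)^T+(\Delta T_{i'})L_{i'}Q^T-QL_i^TT_i^T(\Delta T_{i'})L_{i'}Q^T .$$
> 2. Let $Y$ be the symmetrized sum of $\tilde X$ and the two matrices $\hat\Delta$.
> 3. Return $B$ such that $B^TB$ keeps the positive eigenvalues among the $3\ell$ largest of $Y$.

**Theorem 4.1** (main result). *In one pass, and with probability at least $0.9$, the algorithms above solve*

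- *task (P) using $\tilde O(M_P)$ words and $\tilde O(\operatorname{nnz}(A)+s\operatorname{poly}(k/\varepsilon))$ time;*
- *task (C) using $\tilde O(M_C)$ words and $\tilde O(\operatorname{nnz}(A)k+d\operatorname{poly}(k/\varepsilon))$ time.*

### 4.1 Success Probability

We condition first on the scores, then on the samples, and finally on the sketches. The proof uses Lemma 3.1 once, Lemma 3.2 at most four times, the bounds of Lemma 3.3 at most six times, and two bounds on sample size. Their failure probabilities sum to less than $0.1$. The algorithm aborts if it would exceed a stated resource bound. From now on we assume that all these events hold.

### 4.2 Space Usage and Runtime Analysis

The scorer and the stored sample take $\tilde O(sm)$ words. For (P),
$$sm\le\min\{s\ell+(s\ell^2)^{2/3},\ s\ell^2/k\}.$$
If $r>k$, then $r^3=O(s\ell^2)$, so the dense sketch takes $\tilde O(r^2)=\tilde O(sm)$ words. For (C), the total is $\tilde O(dr+sm)=\tilde O(dk+\sqrt{sd}/\varepsilon)$. The dense-array variant takes $\tilde O(d^2)$ words.

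These bounds also hold in bits, up to logarithmic factors. Every score is at least $1/(2U)$, so all sampling weights are integers of size $O(U)$. After scaling, the sketch entries are polynomially bounded integers. The real matrix kept by the scorer is determined by its stored rows and random signs.

Only $\tilde O(m')$ rows enter $X'$, and each costs $\tilde O(sr+r^2)$ time. For (C), the two sketches of width $2k$ cost another $\tilde O(\operatorname{nnz}(A)k)$. Algorithm 3 works on the $\tilde O(sm)$ coordinates touched by $\tilde X$, with matrices of rank $\tilde O(m)$. Algorithm 4 works with factored matrices of the same rank in dimension $d$. The dense-array variant is used only when $d\le\operatorname{poly}(\ell)$. Together with Lemma 3.1, this gives the stated times.

### 4.3 Error Analysis

In this section, the constants hidden by $O(\cdot)$ do not depend on $c$.

#### 4.3.1 Error Analysis: Perturbing the Top Subspace

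Relative error $\delta$ in a covariance matrix can cause a loss of order $\delta$. The next lemma shows that the first-order loss comes only from eigenvalues near the cutoff. Errors elsewhere enter quadratically, however large the top eigenvalues are.

**Lemma 4.1.** *Let $Y\succ0$, let $X$ be symmetric, and put $\theta=\lambda_{k+1}(Y)$ and $\beta=\sum_{i=k+1}^{2k}\lambda_i(Y)$. Let $P$ be the spectral projection of $Y$ for $[0.9\theta,1.1\theta]$. Suppose that*
$$|x^T(X-Y)x|\le\delta_1\,x^TYx\ \text{ for all }x,\qquad|x^T(X-Y)x|\le\delta_2\,x^TYx\ \text{ for }x=Px,$$
*and that $\zeta=365\delta_1^2+3\delta_2\le1/2$. If $\Pi$ projects onto the top $k$ eigenvectors of $Y$, then $\operatorname{tr}((\Pi'-\Pi)X)\le2\zeta\beta$ for every rank-$k$ projection $\Pi'$.*

*Proof.* Put $G=Y^{1/2}$, $F=\Pi'-\Pi$, $\kappa=-\operatorname{tr}(FY)\ge0$ and $S=\kappa+2\beta$. The matrices $G$, $P$ and $\Pi$ commute. Every eigenvalue $y$ outside the window satisfies $y\le11|y-\theta|$ and $\theta\le10|y-\theta|$. Fact 3.3 therefore gives
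$$\|G\bar PF\|_F^2\le11\kappa,\qquad\theta\|\bar PF\|_F^2\le10\kappa.\tag{2}$$
Every projection $R$ of rank at most $k$ satisfies $\|G\bar\Pi R\|_F^2\le\beta$. Using Fact 3.3 again,
$$\|GF\|_F^2=\operatorname{tr}(Y\bar\Pi F\bar\Pi)-\operatorname{tr}(Y\Pi F\Pi)=\kappa+2\|G\bar\Pi\Pi'\|_F^2\le S.\tag{3}$$
If $M=\Pi M\bar\Pi$, then $M$ has rank at most $k$. Taking $R$ to project onto its row space gives
$$\|GMG\|_*=\|(GM)(R\bar\Pi G)\|_*\le\|GM\|_F\sqrt\beta.\tag{4}$$

With $H=\Pi F\bar\Pi$, decompose
$$F=\bar\Pi F^2\bar\Pi-\Pi F^2\Pi+H+H^T.$$
By (3) and (4), $\|GFG\|_*\le S+2\sqrt{S\beta}\le3S$.

Next write $M^\circ=M-PMP=\bar PM+PM\bar P$, and bound $\|GF^\circ G\|_*$ term by term. For $J\in\{\Pi,\bar\Pi\}$, we have $GJF^2JG=VV^T$ with $V=GJF$. By (2) and (3),
$$\|(VV^T)^\circ\|_*\le2\|\bar PV\|_F\|V\|_F\le2\sqrt{11\kappa S}.$$
For the cross term, (2) gives
$$\|GH^\circ\|_F\le\|G\bar PF\|_F+\sqrt{1.1\theta}\,\|F\bar P\|_F\le2\sqrt{11\kappa},$$
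so $\|GH^\circ G\|_*\le2\sqrt{11\kappa\beta}$ by (4). Adding the four terms gives $\|GF^\circ G\|_*\le27\sqrt{\kappa S}$.

Finally, split $F=F^\circ+PFP$ and use the two hypotheses:
$$\operatorname{tr}(FX)\le-\kappa+27\delta_1\sqrt{\kappa S}+3\delta_2S\le-\kappa/2+\zeta S\le2\zeta\beta.\qquad∎$$

#### 4.3.2 Error Analysis: ExtractProjection

The analysis takes place at a scale that the algorithm need not know:
$$\gamma=\frac\tau r+\frac1k\sum_{i=k+1}^{2k}\lambda_i,\qquad\alpha=\frac\tau\gamma,\qquad\delta=\frac{\sqrt{\alpha r}}{\ell},\qquad\delta'=\frac\alpha\ell .$$
We have $k/2\le\alpha\le r$, and so $\delta'\le\delta\le1$. Lemma 3.2 gives
$$(1-c)X_\gamma\preceq\tilde X_\gamma\preceq(1+c)X_\gamma.$$
We may therefore replace $W$ in that lemma by $\tilde W=\tilde X_\gamma^{-1/2}$, losing a factor of at most two. For $j\ge\alpha$ this gives
$$\|\tilde W(X-\tilde X)\tilde W\|_{(j)}=O(c\delta),\qquad\|\tilde W(X-X')\tilde W\|_{(j)}=O(c\delta').\tag{5}$$
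In particular, $\|\tilde W\Delta\tilde W\|_{(j)}=O(c\delta)$ for $\Delta=X'-\tilde X$.

**Lemma 4.2.** *Suppose $r>k$, and let $j=\max\{q,\lceil\alpha\rceil\}$. For every $x$ in the span of $Q$,*
$$|x^T(Y-X')x|\le O\big(c\delta\sqrt{j/r}\big)\,x^T\tilde X_\gamma x .$$

*Proof.* Since $T_iL_i=Q+Z_i$,
$$Q^T(Y-X')Q=\operatorname{sym}\left(Q^T\Delta Z_2+Z_1^T\Delta Q+Z_1^T\Delta Z_2\right).$$
Put $D=(Q^T\tilde X_\gamma Q)^{-1/2}$ and $\omega=\tilde\lambda_{q+1}+\gamma$. Then $QD=\tilde WQ$, $\|D\|\le\omega^{-1/2}$ and $\|\tilde W^{-1}P_\perp\|\le\omega^{1/2}$. As $j\le4r$, Lemma 3.3 gives
$$\|DQ^T\Delta Z_2D\|\le\omega^{-1/2}\sqrt{\tfrac{j}{4r}}\,\|\tilde W\Delta P_\perp\|_{(j)}\le\sqrt{\tfrac{j}{4r}}\,\|\tilde W\Delta\tilde W\|_{(j)}.$$
The second term obeys the same bound. For the third,
$$\|DZ_1^T\Delta Z_2D\|\le\omega^{-1}\tfrac{j}{2r}\|P_\perp\Delta P_\perp\|_{(j)}\le\tfrac{j}{2r}\|\tilde W\Delta\tilde W\|_{(j)}.$$
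Now apply (5). ∎

The difference $Y-\tilde X$ is supported on the span of $Q$, which is invariant under $\tilde W$. By (5) and Lemma 4.2, $\|\tilde W(X-Y)\tilde W\|=O(c\delta)$. This also holds when $r=k$, directly from (5). Thus $X_\gamma$, $\tilde X_\gamma$ and $Y_\gamma$ agree within factors $1\pm O(c)$.

We apply Lemma 4.1 to $X_\gamma$ and $Y_\gamma$. Its first hypothesis holds with $\delta_1=O(c\delta)$, and
$$\beta\le2\sum_{i=k+1}^{2k}(\lambda_i+\gamma)\le4k\tau/\alpha .$$
We claim that its second hypothesis holds with $\delta_2=O(c\delta')$.

*Case 1: $\alpha\ge r/2$.* This includes the case $r=k$. Here $\delta\le\sqrt2\delta'$, so we may take $\delta_2=\delta_1$.

*Case 2: $\alpha<r/2$.* Here $\lambda_{k+1}\ge\gamma-\tau/r>\gamma/2$. For small $c$, it follows that $\nu=\tilde\lambda_{k+1}\ge0.49\gamma$, and that $\tilde\lambda_i>\nu/2$ implies $\lambda_i\ge\gamma/5$. At most $k+5\alpha\le7\alpha<4r$ indices satisfy the latter inequality. So $Q$ contains every eigenvector of $\tilde X$ with eigenvalue above $\nu/2$, and $j\le7\alpha$.

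Since $\delta\sqrt{j/r}\le\sqrt7\delta'$, Lemma 4.2 and (5) bound the relative error between $X_\gamma$ and $Y_\gamma$ on the span of $Q$ by $O(c\delta')$. It remains to show that this span contains the window. The matrix $Y_\gamma$ leaves the span invariant, and its eigenvalues on the complement are at most $\nu/2+\gamma\le0.84(\nu+\gamma)$. This is below $0.9\theta$, because $\theta\ge(1-O(c))(\nu+\gamma)$. The claim follows.

In both cases Lemma 4.1 gives
$$\|A-A\Pi\|_F^2-\|A-A_k\|_F^2=O(c)\,(\delta^2+\delta')\frac{k\tau}{\alpha}=O(c)\left(\frac r{\ell^2}+\frac1\ell\right)k\tau\le\varepsilon\tau$$
for small $c$. This proves (P).

#### 4.3.3 Error Analysis: ExtractCovariance

Consider either choice of $(\Delta,h,i,i')$, and put $\gamma=\tau/h$. Lemma 3.2 shows that $X_\gamma$ and $\tilde X_\gamma$ agree within a factor of two, and that
$$\|X_\gamma^{-1/2}\Delta X_\gamma^{-1/2}\|_{(2h)}\le2ch/\ell .$$
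Since $\lambda_{2h+1}\le\tau/(2h+1-k)\le\gamma$, we have
$$\|P_\perp X_\gamma P_\perp\|\le2(\tilde\lambda_{2h+1}+\gamma)\le8\gamma .$$
Therefore $\|P_\perp\Delta P_\perp\|_{(2h)}\le16c\tau/\ell$.

Because $I-T_iL_iQ^T=P_\perp-Z_iQ^T$, the definition of $\hat\Delta$ gives
$$\Delta-\hat\Delta=(P_\perp-Z_iQ^T)^T\Delta\,(P_\perp-Z_{i'}Q^T).$$
Expand this product and apply Lemma 3.3 with $j=b=2h$. The result is $\|\Delta-\hat\Delta\|\le5\|P_\perp\Delta P_\perp\|_{(2h)}\le80c\tau/\ell$.

The two matrices $\Delta$ sum to $X-\tilde X$, so $\|X-Y\|\le\tau/(4\ell)$ for small $c$. Every eigenvalue discarded in forming $B$ has magnitude at most $\lambda_{3\ell+1}+\tau/(4\ell)\le3\tau/(4\ell)$. Hence $\|X-B^TB\|\le\tau/\ell\le\varepsilon\tau$. This completes the proof of Theorem 4.1. ∎

## 5 Lower Bounds

In this section $\varepsilon_0$ is a small absolute constant, and $U$ is at least a sufficiently large fixed polynomial in $d/\varepsilon$.

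**Theorem 5.1.** *Let $2\le s\le d$, $d\ge8k$ and $\varepsilon\le\varepsilon_0$. A one-pass algorithm that succeeds with probability $2/3$ needs $\Omega(M_P)$ bits for (P) and $\Omega(M_C)$ bits for (C).*

**Theorem 5.2.** *Let $k=1$, $\varepsilon\le\varepsilon_0$, $s\ge1/\varepsilon$ and $d\ge s/\varepsilon$. A deterministic one-pass algorithm for (P) needs $\Omega(s/\varepsilon^{4/3})$ bits.*

For Theorem 5.1 we use the rate–distortion bound. If a message and independent shared randomness allow $p$ uniform signs to be guessed with expected error fraction at most $0.4$, then the message has $\Omega(p)$ bits.

All instances use one construction. Take $M\in\{\pm1\}^{R\times N}$ and split its columns into chunks $M^{(h)}$ of $z$ columns each. Reserve $R$ left coordinates and $N$ right coordinates. The *encoding* of $M$ with weight $w$ has one row for each pair $(j,h)$. That row has $w$ in left coordinate $j$, and the $j$th row of $M^{(h)}$ in the right coordinates of chunk $h$. It has $z+1$ nonzeros. The encoding has covariance matrix
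$$\begin{pmatrix}(w^2N/z)I&wM\\ wM^T&\operatorname{diag}_h\big(M^{(h)T}M^{(h)}\big)\end{pmatrix}.\tag{6}$$
When $z=w^2$, its trace is $2RN$. Unless stated otherwise, $z=w^2$ is the largest power of four that is at most $\min\{s-1,d/4\}$. Thus $z\ge s/16$.

### 5.1 Covariance Error

First take $R=k$, $N=\lfloor d/2\rfloor$, $z=1$ and $w=kN+1$. Projecting onto the left coordinates shows that $\tau\le kN<w$. A successful output therefore reveals every sign of $M$, which requires $\Omega(dk)$ bits.

Next use the default $z$. Let $N$ be the largest power of two at most $d/2$, and let
$$R=\left\lfloor\min\{d/2,\ \sqrt{z/N}/(20\varepsilon)\}\right\rfloor .$$
If $R=0$, then $\sqrt{sd}/\varepsilon=O(d)$ and the first bound suffices. Otherwise, a successful output approximates the block $wM$ with squared Frobenius error at most $R(2\varepsilon RN)^2\le w^2RN/100$. Taking signs recovers $99\%$ of $M$. This requires $\Omega(RN)=\Omega(\min\{d^2,\sqrt{sd}/\varepsilon\})$ bits. The two bounds together give $\Omega(M_C)$. ∎

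### 5.2 Projection Error

As in [21, 15], we append rows that force the output to reveal a chosen part of the earlier input. Here both parts of the stream must be sparse. We pay for this with a multiple of the identity, which increases $\tau$ but does not move the eigenvectors.

**Lemma 5.1.** *There is a constant $c_0>0$ with the following property. Let $R\ge k$ and $N\ge z$ be powers of two with $2R+N\le d$, and suppose that $N=z$ or $N\le R$. If $R\sqrt{N/z}\le c_0k/\varepsilon$, then (P) requires $\Omega(RN)$ bits.*

*Proof.* Split the rows of a uniform $M\in\{\pm1\}^{R\times N}$ into groups of $\min\{R,N\}$ rows. Encode each group on its own coordinates. This uses at most $2R+N$ coordinates.

Call a chunk $M^{(h)}$ of a group *good* if the group's matrix has norm at most $C_1\sqrt N$ and $\|M^{(h)T}M^{(h)}-NI\|\le C_1\sqrt{zN}$. By Fact 3.2, each chunk is good with probability $0.99$ for a suitable constant $C_1\ge1$. This includes the case $R<N=z$, where both $M^{(h)T}M^{(h)}$ and $NI$ have norm $O(z)$.

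For a bad chunk, split each of its encoded rows into rows with one nonzero. This keeps the diagonal of (6) and removes that chunk's off-diagonal entries. On the coordinates in use, the covariance is now
$$NI+G,\qquad\|G\|\le g:=\lceil2C_1\sqrt{zN}\rceil .$$

Choose a set $J$ of $k$ left coordinates, with coordinate projection $P$. Append $Kg$ copies of each standard basis vector in $J$, where $K\ge4$ is an integer constant. The covariance becomes $X=NI+G+KgP$ on the coordinates in use, and is zero elsewhere. Its $k$th eigengap is at least $Kg/2$. Also $\varepsilon\tau\le2\varepsilon RN\le c_0kg$.

Let $\Pi^*$ be the optimal projection, which is supported on the coordinates in use. Apply Fact 3.3 with $\theta$ in the middle of the gap. Every successful output $\Pi$ satisfies
$$\|\Pi-\Pi^*\|_F^2\le4c_0k/K.$$

Put $E=\Pi^*-P$. Optimality gives $0\le\operatorname{tr}(EX)=\operatorname{tr}(EG)-\frac{Kg}2\|E\|_F^2$. Since $E$ has rank at most $2k$, it follows that $\|E\|_F\le2\sqrt{2k}/K$. Because $\Pi^*$ commutes with $G+KgP$,
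$$Kg\,\bar P\Pi^*P-\bar PGP=\bar P(GE-EG)P .$$
Combining these estimates,
$$\|Kg\,\bar P\Pi P-\bar PGP\|_F\le g\sqrt k\left(6/K+2\sqrt{c_0K}\right).$$
Choose $K$ large and then $c_0$ small, so that the right side is at most $\sqrt{kzN}/10$.

On good chunks, $\bar PGP$ contains the rows of $M$ indexed by $J$, multiplied by $w=\sqrt z$. The signs of $\bar P\Pi P$ therefore recover those entries with at most $kN/100$ mistakes. Starting from the same memory state, repeat this for $\lfloor R/k\rfloor$ disjoint sets $J$. We obtain guesses for at least $RN/2$ signs, with expected error fraction at most $1/3+0.02$. The rate–distortion bound applies. ∎

It remains to choose the parameters. Put $\ell=c_0k/\varepsilon$, which is at least $2k$ for small $\varepsilon_0$. Let $\lfloor y\rfloor_2$ be the largest power of two at most $y$.

If $z>\ell$, take $N=z$ and $R=\lfloor\ell\rfloor_2$. Then $RN=\Omega(s\ell)$, and $s^{2/3}\ell^{4/3}\le s\ell$. So $RN=\Omega(M_P)$.

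If $z\le\ell$, take
$$R=\left\lfloor\max\{2k,\ \min\{(z\ell^2)^{1/3},\,d/4\}\}\right\rfloor_2,\qquad N=\left\lfloor\min\{R,\ z\ell^2/R^2\}\right\rfloor_2 .$$
Then $k\le R\le\min\{\ell,d/4\}$, $z\le N\le R$ and $R\sqrt{N/z}\le\ell$. Lemma 5.1 applies, and
$$RN\ge\tfrac12\min\{R^2,\ z\ell^2/R\}=\Omega\left(\min\{d^2,\ (s\ell^2)^{2/3},\ s\ell^2/k\}\right).$$
In this case $s\ell=O((s\ell^2)^{2/3})$, so again $RN=\Omega(M_P)$. This proves Theorem 5.1. ∎

### 5.3 Deterministic Algorithms

We now prove Theorem 5.2. Let $z=w^2$ be the largest power of four at most $s/2$. For a small constant $c_1$, put
$$R=\lfloor c_1\varepsilon^{-2/3}\rfloor,\qquad N=Rz,\qquad g=\sqrt{zN}=z\sqrt R .$$
Then $R\le z$ and $R+N\le d$. Constants hidden below do not depend on $c_1$, and $R$ is large once $\varepsilon_0$ is small.

By Fact 3.2 and a union bound, at least half of all $M\in\{\pm1\}^{R\times N}$ have $\|M^{(h)}\|=O(\sqrt z)$ for every chunk. For these matrices, $\|wM\|=O(g)$. Give the algorithm four copies of the encoding of such a matrix.

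Suppose the algorithm uses fewer than $RN/10$ bits. A Hamming ball of radius $RN/4$ has at most $2^{0.82RN}$ points. So two such matrices $M,M'$ lead to the same state and differ in more than a quarter of their entries. For some row $j$, we then have $\langle M_j,M_j'\rangle\le N/2$.

Let $u$ be $M_j$ placed on the right coordinates, let $u_h$ be its chunks, and put $\hat u=u/\sqrt N$. Let $v$ be the $j$th left basis vector, and put $\Lambda=16(N-z)$. Append the following $s$-sparse rows to both streams:

- three copies of $wv-u_h$, for every $h$;
- eight copies of $u_h+u_{h'}$, for every $h<h'$;
- $\Lambda-7N$ copies of $v$.

The second family contributes $8uu^T+8(R-2)\sum_hu_hu_h^T$. Let $X_0$ be this matrix plus the left diagonal block of the total covariance. It has eigenvalue $\Lambda$ on the span of $v$ and $\hat u$, and eigenvalues at most $\Lambda/2$ on the complement.

For either stream, $X=X_0+G$, where $\|G\|=O(g)$, $v^TGv=0$ and $|\hat u^TG\hat u|=O(z)$. The cross term $\chi=v^TG\hat u$ equals $g$ for $M$, and is at most $-g$ for $M'$. In both cases $\lambda_1\ge\Lambda+g-O(z)$.

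The algorithm outputs the same unit vector $x=x_1v+x_2\hat u+y$ on both streams, where $y$ is orthogonal to $v$ and $\hat u$. For one of the streams, $x_1x_2\chi\le0$. On that stream,
$$x^TXx\le\Lambda-\tfrac\Lambda2\|y\|^2+O(g)\|y\|+O(z)\le\Lambda+O(z),$$
because $g^2/\Lambda=O(z)$. The loss is therefore at least $g-O(z)\ge g/2$.

Both streams have trace $O(RN)$, so the permitted loss is $O(\varepsilon RN)=O(\varepsilon R^{3/2}g)$. This is less than $g/2$ for small $c_1$, a contradiction. The algorithm must use at least $RN/10=\Omega(s/\varepsilon^{4/3})$ bits. ∎

### 5.4 Observations

Frequent Directions satisfies its covariance bound for every $k<\ell$ at once, whereas our sketch is built for a chosen $k$. This difference is necessary. The first instance in Section 5.1 shows that the simultaneous guarantee needs $\Omega(d\ell)$ bits, for $\ell\le d/2$, even with two nonzeros per row.

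We have not optimized the logarithmic factors or tested the algorithms experimentally. The optimal memory of deterministic algorithms on sparse rows remains open for both tasks.
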